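\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\K}{\mathbf K}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title{\Large\bf A Short Proof of Arveson's Gauss-Bonnet-Chern Formula over Multiplier Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Zhang and Zhu recently proved Arveson's Gauss-Bonnet-Chern formula for quotient modules of regular unitarily invariant complete Nevanlinna-Pick spaces, over every coefficient algebra that contains a nonzero ideal of the multiplier algebra. They also showed that it fails over subalgebras of the norm closure of the polynomials. We give a short, self-contained proof of this theorem by computing both invariants directly from the projection onto the submodule. No characteristic function, maximal estimate or interpolation theorem is needed. We also give a short proof of their classification of submodules of finite defect.
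\end{abstract}

\noindent{\bf Key Words:} Hilbert modules; complete Nevanlinna-Pick kernels; curvature invariant; Euler characteristic; fiber dimension; defect operators.

\section{Introduction}

A commuting $d$-tuple of operators turns the Hilbert space on which it acts into a module over $\mathcal P_d=\C[z_1,\dots,z_d]$. The basic examples are the Drury-Arveson module $H_d^2$ on the unit ball $\B_d$ and the quotients $\M^\perp$ of $H_d^2\otimes\C^N$. To such a quotient Arveson \cite{Arv} attached an analytic invariant, the curvature $K(\M^\perp)$, and an algebraic one, the Euler characteristic $\chi(\M^\perp)$. For graded modules he proved the Gauss-Bonnet-Chern (GBC) formula
$$K(\M^\perp)=\chi(\M^\perp).$$
Fang \cite{Fang} extended it to submodules generated by polynomials, and Popescu \cite{Pop} developed noncommutative versions. Wang, Zhang and Zhu \cite{WZZ1} showed that it holds exactly when the polynomials in $\M$ attain the fiber dimension of $\M$. In \cite{WZZ} they allowed more general kernels and let the coefficient ring vary, which leads to the following question.

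\begin{Problem}
Over which algebras of multipliers is the GBC formula valid for every submodule?
\end{Problem}

The main theorem of \cite{WZZ} settles this for two large classes of algebras. Our purpose is to give a simpler proof of it. We first recall the setting.

\medskip
\noindent{\bf 1.1 The kernels.} Let $\K(z,w)=\sum_{n\ge0}a_n\langle z,w\rangle^n$ on $\B_d$, where $a_0=1$ and all $a_n>0$. We assume that $\K$ is a regular complete Nevanlinna-Pick (CNP) kernel, which means that
\begin{itemize}
\item[(I)] $1-1/\K(z,w)=\sum_{n\ge1}b_n\langle z,w\rangle^n$ with all $b_n\ge0$;
\item[(II)] $a_n/a_{n+1}\to1$;
\item[(III)] $\sum_n a_n=\infty$.
\end{itemize}
Put $a_\alpha=a_{|\alpha|}|\alpha|!/\alpha!$ and $b_\alpha=b_{|\alpha|}|\alpha|!/\alpha!$. The monomials form an orthogonal basis of the associated space $H=H_\K$, with $\|z^\alpha\|^2=1/a_\alpha$. Hence
\begin{equation}\label{weights}
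M_{z_i}^*M_{z_i}z^\gamma=\frac{a_n}{a_{n+1}}\,\frac{\gamma_i+1}{n+1}\,z^\gamma,\qquad n=|\gamma|.
\end{equation}
We write $\Mult$ for the multiplier algebra of $H$, and $A(H)$ for the norm closure of $\mathcal P_d$ in $\Mult$. For a space $X$ of functions, $X^N$ stands for $X\otimes\C^N$.

A \emph{submodule} is a closed subspace $\M\subset H^N$ that is invariant under $\mathcal P_d$. It is then invariant under $\Mult$. Indeed, by circular symmetry the Fej\'er means of a multiplier $\varphi$ are polynomials of multiplier norm at most $\|M_\varphi\|$, so they converge to $M_\varphi$ in the weak operator topology. Throughout, $P$ is the projection onto $\M$ and $Q=I-P$. The algebra $\Mult$ acts on $\M^\perp$ by $S_\varphi=QM_\varphi|_{\M^\perp}$, and $S_\varphi Q=QM_\varphi$.

\medskip
\noindent{\bf 1.2 The two invariants.} Let $\mathcal L$ be $\M$ or $\M^\perp$, and let $T$ be the compression of $(M_{z_1},\dots,M_{z_d})$ to $\mathcal L$. The defect operator of $\mathcal L$ is
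$$\Delta_{\mathcal L}=\Big(I-\sum_{\alpha\ne0}b_\alpha T^\alpha T^{\alpha*}\Big)^{1/2}.$$
We extend it by zero to $H^N$. Put $\K_w=\K(\cdot,w)$ and
$$S(w)=\sum_{\alpha\neq0}b_\alpha\bar w^\alpha S_{z^\alpha},\qquad
F(w)=\Delta_{\M^\perp}(I-S(w)^*)^{-1}(I-S(w))^{-1}\Delta_{\M^\perp}.$$
With $\sigma$ the normalized measure on the sphere, the \emph{curvature} is
$$K(\M^\perp)=\int_{\partial\B_d}\lim_{r\to1^-}\|\K_{r\xi}\|^{-2}\tr F(r\xi)\,d\sigma(\xi).$$
The existence of the limit almost everywhere will come out of the proof.

Let $\R\subset\Mult$ be a unital subalgebra. It is an integral domain. The \emph{Euler characteristic} $\chi_\R(\M^\perp)$ is the rank of the $\R$-module
$$\mathbb M_\R=\operatorname{span}\{S_\varphi\Delta_{\M^\perp}h:\varphi\in\R,\ h\in\M^\perp\},$$
that is, its dimension after tensoring with the fraction field of $\R$. Finally, let $E_w:H^N\to\C^N$ be evaluation at $w$, so that $E_w^*x=\K_wx$. The \emph{fiber dimension} of a linear subspace $X\subset H^N$ is $\fd(X)=\max_w\dim E_w(X)$.

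\medskip
\noindent{\bf 1.3 Main results.} Both theorems below are due to Wang, Zhang and Zhu. Our contribution lies in the proofs.

\medskip
\noindent{\bf 1.3.1 The GBC formula.} The following is the main theorem of \cite{WZZ}.

\begin{thm}\label{main}
Let $\R$ be a unital subalgebra of $\Mult$.
\begin{itemize}
\item[1)] If $\R$ contains a nonzero ideal of $\Mult$, then $K(\M^\perp)=\chi_\R(\M^\perp)$ for every submodule $\M\subset H^N$.
\item[2)] If $\R\subset A(H)$, then each integer $0\le m\le N$ equals $\chi_\R(\M^\perp)-K(\M^\perp)$ for some submodule $\M\subset H^N$.
\end{itemize}
\end{thm}

The proof in \cite{WZZ} combines four ingredients. We treat them as follows.
\begin{itemize}
\item The formula $K(\M^\perp)=N-\fd(\M)$ is deduced there from work of Bhattacharyya and Jindal \cite{BJ1,BJ2}. That work rests on characteristic functions and on the boundary theorem of Greene, Richter and Sundberg \cite{GRS}. We prove the formula directly. A trace identity replaces the characteristic function, and convergence in mean replaces the maximal estimate of \cite{GRS}.
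\item A local description of $\chi_\R$ is obtained there by a case analysis of cofactors. Here it is the rank-nullity theorem.
\item The theorem of McCullough and Trent \cite{MT} supplies multipliers in $\M$. We include the few lines of it that are needed.
\item Part 2) is derived there from the characterization of interpolating sequences in \cite{AHMR}. We use only that normalized kernels tend weakly to zero.
\end{itemize}

\begin{rem}
Several ideas in Section 2 are borrowed. Lemma \ref{mult} and its proof come from \cite{MT}, and from Arveson's work in the case of $H_d^2$. Inequality \eqref{majorant}, the reduction to polynomials, and the idea of testing $P$ on products of kernels with elements of $\M$ come from \cite[Sections 2 and 3]{GRS}. The description of $\ran\Delta_{\M^\perp}$ appears in \cite{WZZ1}. A zero set clustering on the whole sphere is the example used in \cite{WZZ}. Producing zero sets by keeping $1$ away from a span of kernels goes back to Shapiro and Shields \cite{SS}.
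\end{rem}

\noindent{\bf 1.3.2 Submodules of finite defect.} Arveson \cite{Arv} asked which submodules of $H_d^2$ have a defect operator of finite rank, and Guo \cite{Guo} answered the question. The second principal result of \cite{WZZ} extends the answer to the present kernels. It includes the case $d=\infty$, in which $\B_d$ is the unit ball of $\ell^2$.

\begin{thm}\label{defect}
Let $\M\subset H^N$ be a submodule and let $\Sigma=\{n:b_n>0\}$.
\begin{itemize}
\item[(1)] Let $2\le d<\infty$. If $\Sigma$ is finite, then $\Delta_\M$ has finite rank if and only if $\M$ is of finite codimension in $H\otimes L$ for some subspace $L\subset\C^N$. If $\Sigma$ is infinite, then $\Delta_\M$ has finite rank if and only if $\M=H\otimes L$ for some $L$.
\item[(2)] Let $d=\infty$. Then $\Delta_\M$ is compact if and only if it has finite rank, if and only if $\M=H\otimes L$ for some $L$.
\end{itemize}
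\end{thm}

Section 2 contains the complete proof of Theorem \ref{main}. Sections 3 and 4 prove the two parts of Theorem \ref{defect}, and use from Section 2 only formulas \eqref{row} and \eqref{DM}. We do not revisit the results of \cite{WZZ} on rigidity and essential normality.

\section{The GBC formula over algebras of multipliers}

We use two classical facts about boundary values. A bounded holomorphic function from $\B_d$ to a separable Hilbert space has radial limits in norm almost everywhere. If it is scalar and not identically zero, these limits are nonzero almost everywhere. Both follow from the case of the disc by slicing; see \cite{Rud,SNF}.

We start with some standard identities. The operator $M_{z^\alpha}M_{z^\alpha}^*$ multiplies $z^\gamma$ by $a_{\gamma-\alpha}/a_\gamma$ if $\alpha\le\gamma$, and by $0$ otherwise. By (I), $a_\gamma=\sum_{0\ne\alpha\le\gamma}b_\alpha a_{\gamma-\alpha}$ for $\gamma\neq0$. Hence, in the strong topology,
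\begin{equation}\label{row}
\sum_{\alpha\ne0}b_\alpha M_{z^\alpha}M_{z^\alpha}^*=I-E_0^*E_0 .
\end{equation}
Since $\M$ is invariant, it follows that $\Delta_{\M^\perp}^2=QE_0^*E_0Q$ and
\begin{equation}\label{DM}
\Delta_\M^2=P-\sum_{\alpha\ne0}b_\alpha M_{z^\alpha}PM_{z^\alpha}^*
=PE_0^*E_0P+\sum_{\alpha\ne0}b_\alpha PM_{z^\alpha}QM_{z^\alpha}^*P .
\end{equation}
Let $s_w=1-1/\K_w=\sum_{\alpha\ne0}b_\alpha\bar w^\alpha z^\alpha$. By \eqref{row} and the Cauchy-Schwarz inequality, this series converges in multiplier norm, locally uniformly in $w$, and
\begin{equation}\label{sw}
\|M_{s_w}\|^2\le\sum_{\alpha\ne0}b_\alpha|w^\alpha|^2=1-\|\K_w\|^{-2}.
\end{equation}
So $\K_w=(1-s_w)^{-1}$ is a multiplier that depends antiholomorphically on $w$. Put $k_w=\K_w/\|\K_w\|$. By (III) and the density of polynomials, $k_w\to0$ weakly as $|w|\to1$.

The proof centres on the $N\times N$ matrix
$$G(w)=V_w^*PV_w,\qquad\text{where } V_wx=k_wx=\|\K_w\|^{-1}E_w^*x .$$
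As $V_w$ is an isometry, $0\le G(w)\le I$. Moreover, $\ran G(w)=\ran E_wP=E_w(\M)$.

\begin{lem}\label{both}
For $w\in\B_d$ and every unital subalgebra $\R\subset\Mult$,
$$\|\K_w\|^{-2}\tr F(w)=N-\tr G(w),\qquad \chi_\R(\M^\perp)=N-\fd(\M\cap\R^N).$$
\end{lem}

\begin{proof}
We have $(I-S(w))^{-1}=S_{\K_w}$ and $S_{\K_w}QE_0^*=QM_{\K_w}E_0^*=QE_w^*$. Therefore
$$\tr F(w)=\tr\big(S_{\K_w}QE_0^*E_0QS_{\K_w}^*\big)=\tr(E_wQE_w^*)=\|\K_w\|^2\tr(I-G(w)).$$
Next, $\ran\Delta_{\M^\perp}=\ran QE_0^*$, so $\mathbb M_\R=Q(\R^N)\cong\R^N/(\M\cap\R^N)$. Its rank is $N$ minus the rank of $\M\cap\R^N$. The latter is the largest size of a nonzero minor of a matrix with columns in $\M\cap\R^N$. A minor is nonzero exactly when it is nonzero at some point, so this size is $\fd(\M\cap\R^N)$.
\end{proof}

\begin{lem}\label{mult}
Let $\Phi(w)=E_w\Delta_\M$. Then $G(w)=\Phi(w)\Phi(w)^*$, and $\ran\Delta_\M\subset\M\cap\Mult^N$.
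\end{lem}

\begin{proof}
Since $E_vM_{z^\alpha}=v^\alpha E_v$, the first equality in \eqref{DM} gives
$$\K(v,w)\,\Phi(v)\Phi(w)^*=E_vPE_w^*,\qquad v,w\in\B_d.$$
The case $v=w$ is the first assertion. The identity also shows that $\K_wx\mapsto\K_w\otimes\Phi(w)^*x$ extends to an operator $W:H^N\to H\otimes H^N$ with $W^*W=P$. Pairing with $\K_wx$ gives $W^*(h\otimes u)=h\,\Delta_\M u$ for $h\in H$ and $u\in H^N$. So the entries of $\Delta_\M u$ are multipliers.
\end{proof}

\begin{lem}\label{mean}
For every $f\in H^N$,
$$J_r(f):=\Big(\int_{\partial\B_d}\|(f-f(r\xi))k_{r\xi}\|^2\,d\sigma(\xi)\Big)^{1/2}\longrightarrow0\qquad(r\to1^-).$$
\end{lem}

\begin{proof}
We may take $N=1$. As $(f-f(w))k_w$ vanishes at $w$, it is orthogonal to $k_w$, and so
\begin{equation}\label{pyth}
\|(f-f(w))k_w\|^2=\|fk_w\|^2-|f(w)|^2 .
\end{equation}
Apply \eqref{sw} to the vector $\K_wf$. Since $s_w\K_wf=\K_wf-f$, we get
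\begin{equation}\label{majorant}
\|fk_w\|^2\le\|\K_wf\|^2-\|\K_wf-f\|^2=2\operatorname{Re}\langle\K_wf,f\rangle-\|f\|^2 .
\end{equation}
The right side is harmonic in $w$ and equals $\|f\|^2$ at $0$. Hence the seminorms $J_r$ satisfy $J_r(f)\le\|f\|$, and it suffices to treat polynomials.

The multipliers $\varphi$ with $\|(\varphi-\varphi(w))k_w\|\to0$ as $|w|\to1$ form a unital algebra, because
$$\varphi\psi-\varphi(w)\psi(w)=\varphi\,(\psi-\psi(w))+\psi(w)(\varphi-\varphi(w)).$$
By \eqref{weights}, $\sum_iM_{z_i}^*M_{z_i}$ acts in degree $n$ as the scalar $\frac{a_n(n+d)}{a_{n+1}(n+1)}$. By (II), it equals $I+C$ with $C$ compact. Now \eqref{pyth} gives
$$\sum_i\|(z_i-w_i)k_w\|^2=1-|w|^2+\langle Ck_w,k_w\rangle\to0 .$$
So this algebra contains all polynomials.
\end{proof}

\begin{prop}\label{curv}
We have $\fd(\M\cap\Mult^N)=\fd(\M)$ and $K(\M^\perp)=N-\fd(\M)$.
\end{prop}

\begin{proof}
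Let $l=\fd(\M)$. By Lemma \ref{mult},
$$E_w(\M)=\ran G(w)=\ran\Phi(w)\subset E_w(\M\cap\Mult^N).$$
This proves the first equality. The function $\Phi$ is bounded and holomorphic with values in the Hilbert-Schmidt operators from $H^N$ to $\C^N$. So $G(\xi)=\lim_{r\to1}G(r\xi)$ exists almost everywhere. Since $0\le G(w)\le I$ and $G(w)$ has rank at most $l$, we have $\tr G(\xi)\le l$.

Choose $f_1,\dots,f_l\in\M\cap\Mult^N$ whose values at some point are linearly independent. One of their $l\times l$ minors is a nonzero bounded holomorphic function. Hence $f_1(\xi),\dots,f_l(\xi)$ are linearly independent for almost every $\xi\in\partial\B_d$. Since $k_wf_j\in\M$,
$$(I-G(w))f_j(w)=V_w^*Q\big(k_wf_j(w)\big)=V_w^*Q\big((f_j(w)-f_j)k_w\big).$$
By Lemma \ref{mean} and Fatou's lemma, $G(\xi)f_j(\xi)=f_j(\xi)$ almost everywhere. Thus $1$ is an eigenvalue of $G(\xi)\ge0$ of multiplicity at least $l$. So $\tr G(\xi)=l$ almost everywhere, and Lemma \ref{both} finishes the proof.
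\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{both} and Proposition \ref{curv} give
\begin{equation}\label{gap}
\chi_\R(\M^\perp)-K(\M^\perp)=\fd(\M)-\fd(\M\cap\R^N).
\end{equation}

1) Let $g\ne0$ belong to an ideal of $\Mult$ contained in $\R$. Then $g\,(\M\cap\Mult^N)\subset\M\cap\R^N$. Multiplying the columns of a nonzero minor by $g$ leaves it nonzero. Hence $\fd(\M\cap\R^N)\ge\fd(\M\cap\Mult^N)=\fd(\M)$, and \eqref{gap} vanishes.

2) Let $(\zeta_j)_{j\geq1}$ be dense in $\partial\B_d$. We choose $\lambda_j=r_j\zeta_j$, with $1-1/j<r_j<1$, so that the projection $P_j$ onto $\{f\in H:f(\lambda_1)=\dots=f(\lambda_j)=0\}$ satisfies $\|P_j1\|>1/2$. Start with $P_0=I$. Given $P_{j-1}$, we have
$$\|P_j1\|^2=\|P_{j-1}1\|^2-\frac{|\langle P_{j-1}1,k_{\lambda_j}\rangle|^2}{\|P_{j-1}k_{\lambda_j}\|^2}.$$
As $r_j\to1$, the numerator tends to $0$. The denominator tends to $1$, because $I-P_{j-1}$ has finite rank. So any $r_j$ close enough to $1$ will do.

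The $P_j$ decrease strongly to the projection onto the submodule
$$Y=\{f\in H:f(\lambda_j)=0\text{ for all }j\},$$
so $Y\ne0$. Elements of $A(H)$ are continuous on the closed ball, and the $\lambda_j$ cluster at every point of the sphere. By the maximum principle, $Y\cap\R=0$. For $\M=Y^m\oplus H^{N-m}$ we therefore have $\fd(\M)=N$ and $\M\cap\R^N=0\oplus\R^{N-m}$. Thus \eqref{gap} equals $m$.
\end{proof}

\section{Submodules of finite defect: finitely many variables}

As in \cite{Guo,WZZ}, we look for elements of $\M$ that are independent of a given variable, and then for polynomials in a single variable. Working with the operators that commute with $P$ up to finite rank lets us do this for all $d$ at once.

The operator $\Delta_\M$ does not depend on the ambient space. So we may assume that the values of the functions in $\M$ span $\C^N$. The ``if'' statements of Theorem \ref{defect} are immediate from \eqref{DM}, applied inside $H\otimes L$. For the converses we use the following consequence of \eqref{DM}:
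\begin{equation}\label{hankel}
b_\alpha^{1/2}\,\|QM_{z^\alpha}^*Ph\|\le\|\Delta_\M h\|,\qquad h\in H^N,\ \alpha\ne0.
\end{equation}
Note that $b_1=a_1>0$.

\begin{lem}\label{codim}
If $2\le d<\infty$ and $\Delta_\M$ has finite rank, then $\dim\M^\perp<\infty$.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the $*$-algebra of operators $T$ for which $PT-TP$ has finite rank. By \eqref{hankel}, it contains every $M_{z_i}$.

If $T\in\mathcal A$, then $T'=PTP+QTQ$ differs from $T$ by an operator of finite rank. So $\ker T\cap\ker T'$ has finite codimension in both kernels, and the projections onto the two kernels differ by finite rank. The projection onto $\ker T'$ commutes with $P$, so the projection onto $\ker T$ lies in $\mathcal A$. In particular, $\mathcal A$ contains the projection $\Pi_i$ onto $\ker M_{z_i}^*$, the space of functions independent of $z_i$.

Since $QTP$ has finite rank for $T\in\mathcal A$, we also have:
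\begin{itemize}
\item[$(*)$] for $T\in\mathcal A$, $f\in\M$ and any $j$, some nonzero $p\in\C[z_j]$ satisfies $T(pf)\in\M$.
\end{itemize}

Fix $i$ and a nonzero $\eta\in\C^N$. Choose $f\in\M$ and $n\geq0$ such that the coefficient of $z_i^n$ in $\langle f(z),\eta\rangle$, a function of the other variables, is nonzero. This property survives multiplication by a nonzero polynomial in $z_j$, where $j\ne i$. The operator $\Pi_iM_{z_i}^{*n}$ extracts the coefficient of $z_i^n$, rescaling each monomial by a positive number. So $(*)$ yields $g=\sum_\beta z^\beta v_\beta\in\M$, independent of $z_i$, with $\langle v_\beta,\eta\rangle\ne0$ for some $\beta$.

For this $\beta$, the operator $\big(\prod_{j\ne i}\Pi_j\big)M_{z^\beta}^*$ sends each $z_i^tg$ to a positive multiple of $z_i^tv_\beta$. By $(*)$ again, $q(z_i)v_\beta\in\M$ for some nonzero polynomial $q$.

As $\eta$ was arbitrary, the vectors $v_\beta$ so obtained span $\C^N$. Multiplying $N$ of the corresponding polynomials, we get $q_i\ne0$ with $q_i(z_i)\C^N\subset\M$. The ideal $(q_1(z_1),\dots,q_d(z_d))$ has finite codimension in $\mathcal P_d$. Hence the dense subspace $Q(\mathcal P_d^N)$ of $\M^\perp$ is finite-dimensional.
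\end{proof}

\begin{proof}[Proof of Theorem \ref{defect}(1)]
Suppose that $\Delta_\M$ has finite rank. Lemma \ref{codim} settles the case of finite $\Sigma$. Let $\Sigma$ be infinite and let $h\in\M^\perp$. By \eqref{hankel}, $\ran(PM_{z_1}^nQ)\subset\ran\Delta_\M$ for $n\in\Sigma$. So all the functions $z_1^nh$ with $n\in\Sigma$ lie in the finite-dimensional space $\ran\Delta_\M+\M^\perp$. They are linearly independent unless $h=0$. Hence $\M^\perp=0$.
\end{proof}

\section{Submodules of finite defect: infinitely many variables}

For $d=\infty$, formulas \eqref{weights}, \eqref{row}, \eqref{DM} and \eqref{hankel} remain valid, with finitely supported multi-indices. Following \cite{WZZ}, we test $\Delta_\M$ on the weakly null sequences $(z_if)_i$. We use them to show that $\M$ is a reducing subspace.

\begin{proof}[Proof of Theorem \ref{defect}(2)]
It remains to show that $\M=H\otimes L$ when $\Delta_\M$ is compact. By \eqref{weights}, $c=\sup_i\|M_{z_i}\|$ is finite. As $i\to\infty$, we have $M_{z_i}\to0$ weakly and $M_{z_i}^*M_{z_i}\to D$ strongly, where $D$ acts in degree $n$ as the positive scalar $a_n/((n+1)a_{n+1})$.

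Suppose that $h_i\to0$ weakly and $\|Qh_i\|\to0$. Then \eqref{hankel} and compactness give
\begin{equation}\label{null}
\sup_k\|QM_{z_k}^*h_i\|\le c\,\|Qh_i\|+b_1^{-1/2}\|\Delta_\M h_i\|\to0 .
\end{equation}
Let $f\in\M$. Taking $h_i=z_if$, we obtain $QDf=\lim_iQM_{z_i}^*(z_if)=0$. We also obtain $\|QM_{z_k}^*(z_if)\|\to0$ for each fixed $k$. So \eqref{null} applies to $h_i=M_{z_k}^*(z_if)$ as well, and
$$QM_{z_k}^*Df=\lim_iQM_{z_i}^*M_{z_k}^*(z_if)=0 .$$
Thus $D\M\subset\M$ and $M_{z_k}^*D\M\subset\M$. Since $D$ is self-adjoint and injective, $D\M$ is dense in $\M$. Hence $P$ commutes with every $M_{z_k}$ and $M_{z_k}^*$, and by \eqref{row} with $E_0^*E_0$. So $P$ acts on the constants as the projection $P_L$ onto a subspace $L\subset\C^N$, and $P(z^\alpha x)=z^\alpha P_Lx$. Therefore $\M=H\otimes L$.
\end{proof}

\end{document}
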